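\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ytilde}{\widetilde Y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The fundamental group of $\Z/3$-Godeaux surfaces, without equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coughlan and Urz\'ua that
$\pi_1(X)\simeq\Z/3$ for every Godeaux surface $X$ with torsion $\Z/3$. The
system $|3K_X|$ has a base point. If $\pi_1(X)$ were infinite, then Atiyah's
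$L^2$ index theorem would give a Poincar\'e series in $H^0(3K_X)$ which does not
vanish there. The proof uses no equations, moduli spaces, degenerations or
computer calculations, and it also covers torsion $\Z/4$ and $\Z/5$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Godeaux surface is a minimal complex surface $X$ of general type whose
invariants are $K_X^2=1$ and $p_g=q=0$. Its torsion group
$H^2(X,\Z)_{\mathrm{tors}}$ is isomorphic to $H_1(X,\Z)$, and by work of Miyaoka
\cite{Miy} and Reid \cite{R} it is $\Z/m$ for some $m\le5$. We then call $X$ a
$\Z/m$-Godeaux surface. For $m=3,4,5$, Reid \cite{R} determined the canonical
ring of the corresponding $m$-fold cover, and deduced that the moduli space is
irreducible. For $m=4,5$ the cover is a weighted complete intersection, from
which one reads off $\pi_1(X)$. For $m=3$, the case of the Godeaux--Reid
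surfaces, it is not, and the topological fundamental group remained unknown until
2016. The purpose of this note is to give a simpler proof of that result.

\begin{thm}[Coughlan--Urz\'ua \cite{CU}]\label{thm!main}
Every $\Z/3$-Godeaux surface $X$ satisfies $\pi_1(X)\simeq\Z/3$, where $\pi_1$
denotes the topological fundamental group.
\end{thm}

The proof in \cite{CU} starts from Reid's classification. It specialises his
equations to a stable surface with a $\frac14(1,1)$ point, and checks by computer
that there are no other singularities. The resolution is identified as a
Dolgachev surface, an extra involution provides an $I_4$ fibre, and $\pi_1$ is
carried across a $\Q$-Gorenstein smoothing by the method of Lee and Park
\cite{LP}.

We work directly on the given surface $X$. The whole problem is to show that
$\Gamma=\pi_1(X)$ is finite, because Noether's inequality then gives
$|\Gamma|\le6$. In Section \ref{s2} we recall, with proofs, that $|3K_X|$ has a
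base point $P$, and that the points over $P$ are the base points of a pencil of
canonical curves on the triple cover. In Section \ref{s3} we suppose that
$\Gamma$ is infinite, and evaluate square integrable holomorphic $2$-forms on the
universal cover at the points over $P$. The maximum principle along the pencil
shows that this evaluation is injective, so by Atiyah's theorem its image is
dense in $\ell^2(\Gamma)$. But $P$ is a base point of $|3K_X|$, so every sequence
$(v_\gamma)$ in the image satisfies $\sum v_\gamma^3=0$. This is a contradiction.
Section \ref{s4} records the outcome for torsion $\Z/4$ and $\Z/5$.

Beyond textbook material, the only input is Atiyah's $L^2$ index theorem
\cite{At}, together with the basic properties of the dimension function that
appears in it. These are stated in Subsection \ref{s31}. The idea of combining
Atiyah's theorem with Poincar\'e series is due to Gromov \cite{Gr}, and is
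developed in Koll\'ar's book \cite{Ko}. Campana \cite{Ca} used it to prove
finiteness of fundamental groups; see also \cite{BC}. What seems to be new here
is the evaluation over a tricanonical base point (Lemma \ref{lem!injective} and
Proposition \ref{prop!finite}).

Among related results, Dias and Rito \cite{DR} computed the fundamental group of
$\Z/2$-Godeaux surfaces by way of explicit equations, and Franciosi, Pardini and
Rollenske \cite{FPR} treated Gorenstein stable Godeaux surfaces with worse than
canonical singularities.

\section{Torsion curves on Godeaux surfaces}\label{s2}

In Sections \ref{s2} and \ref{s3}, $X$ is a Godeaux surface, $K=K_X$, and
$\eta\in\operatorname{Pic}X=H^2(X,\Z)$ is a torsion class with $2\eta\ne0$. On a
$\Z/3$-Godeaux surface, either nonzero torsion class will do. We do not assume
that $K$ is ample. We write $\pi\colon U\to X$ for the universal cover, and
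$\Gamma\simeq\pi_1(X)$ for its group of deck transformations.

\subsection{A base point of $|3K_X|$}

\begin{lem}[cf.~\cite{Miy}, \cite{R}]\label{lem!point}
There are divisors $D_1\in|K+\eta|$ and $D_2\in|K-\eta|$. They meet in a single
point $P$, transversally, and every section of $3K$ vanishes at $P$.
\end{lem}

\begin{proof}
We have $h^2(K\pm\eta)=h^0(\mp\eta)=0$ and $\chi(K\pm\eta)=1$, so the $D_i$
exist. Write $D_i=M_i+Z$, where $Z$ is their greatest common part. Since
$M_1-M_2\sim2\eta$ is a nonzero torsion class, the $M_i$ are numerically
equivalent and nonzero, and $M_1^2=M_1M_2\ge0$. By the Hodge index theorem, a
nonzero effective divisor orthogonal to $K$ has negative square. As $K$ is nef
and $KD_1=1$, this forces $KM_1=1$ and $KZ=0$. Hence
\[0\le M_1^2=(K-Z)^2=1+Z^2.\]
Now $Z^2$ is even by adjunction, and negative unless $Z=0$. So $Z=0$, and
$D_1D_2=1$ gives a single transversal intersection point $P$.

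Put $D=D_1$. By adjunction, $\cO_D(3K)=\cO_D(K+D_1+D_2)=\omega_D(P)$. In the
exact sequence
\[H^0(\omega_D(P))\to\C_P\to H^1(\omega_D)\to H^1(\omega_D(P)),\]
the last map is Serre dual to the inclusion $H^0(\cO_D(-P))\subset H^0(\cO_D)$,
which misses the constant $1$. Thus the last map is not injective, and so the
first map, which is evaluation at $P$, is zero.
\end{proof}

\subsection{A canonical pencil on the cyclic cover}

Let $Y\to X$ be the connected cyclic \'etale cover defined by $\eta$, so that $U$
is also the universal cover of $Y$. Since $\eta$ is trivial on $Y$, the divisors
$D_1,D_2$ pull back to the zero divisors of two forms $x_1,x_2\in H^0(K_Y)$.
These vanish simultaneously only at the points over $P$, where they give local
coordinates after trivialising $K_Y$. For $\lambda\in\C$, consider the curve
\[F_\lambda\colon(x_1=\lambda x_2)\subset Y.\]
The zeros of $x_2$ on $F_\lambda$ are exactly the points over $P$, and they are
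simple.

\begin{lem}\label{lem!pencil}
For all but finitely many $\lambda$, the curve $F_\lambda$ is smooth and its
preimage in $U$ is connected.
\end{lem}

\begin{proof}
This is the usual Lefschetz argument. Blowing up the points over $P$ gives a
morphism $f\colon\Ytilde\to\PP^1$ whose fibres are the members of the pencil. Any
exceptional curve $E$ is a section, so the fibres are connected. Over the set
$B\subset\PP^1$ of regular values, $f$ is a differentiable fibre bundle with a
section. For $\lambda\in B$, the group $\pi_1(f^{-1}B)$ is therefore generated by
loops in $F_\lambda$ and loops in $E$. It surjects onto
$\pi_1(\Ytilde)=\pi_1(Y)$ because $f^{-1}B$ is Zariski open, and $E$ maps to a
point of $Y$. Hence $\pi_1(F_\lambda)\to\pi_1(Y)$ is surjective, which means that
the preimage of $F_\lambda$ in $U$ is connected.
\end{proof}

\section{The universal cover of a $\Z/3$-Godeaux surface}\label{s3}

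\subsection{Square integrable $2$-forms}\label{s31}

The material of this subsection is standard; see \cite{Gr}, \cite{Ko}. Fix a
K\"ahler metric on $X$, and pull it back to $Y$ and $U$. Let $H$ be the Hilbert
space of square integrable holomorphic $2$-forms on $U$, on which $\Gamma$ acts
unitarily.

Let $N\subset X$ be a coordinate ball, and $N'$ a smaller concentric ball. Then
$\pi^{-1}N$ is a disjoint union of copies $\gamma\widetilde N$ of $N$, for
$\gamma\in\Gamma$. On $\gamma\widetilde N$ we write $s\in H$ as
$s_\gamma\,dz_1\wedge dz_2$, where $s_\gamma$ is a holomorphic function on $N$.
Summing the mean value inequalities for the functions $|s_\gamma|^2$ gives
\begin{equation}\label{eq!mean}
\sum_{\gamma\in\Gamma}\sup_{N'}|s_\gamma|^2\le c\,\|s\|^2,
\end{equation}
with $c$ independent of $s$. Finitely many balls $N'$ cover $X$, so
\eqref{eq!mean} has the following consequences.
\begin{enumerate}
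\item[(a)] The pointwise norm $|s|$ tends to zero at infinity. That is,
$\{|s|\ge\varepsilon\}\subset U$ is compact for every $\varepsilon>0$.
\item[(b)] The Poincar\'e series
$\sum_\gamma s_\gamma^3\,(dz_1\wedge dz_2)^{\otimes3}$, which is the sum of
$s^{\otimes3}$ over the sheets of $\pi$, converges absolutely and locally
uniformly. It defines a section $\Theta(s)\in H^0(X,3K)$.
\item[(c)] Fixing a ball $N$ centred at $P$, we obtain a bounded
$\Gamma$-equivariant linear map
\[e\colon H\to\ell^2(\Gamma),\qquad s\mapsto(s_\gamma(P))_{\gamma\in\Gamma}.\]
\end{enumerate}

A Hilbert $\Gamma$-module is a unitary representation isomorphic to a closed
invariant subspace of a Hilbert sum of copies of $\ell^2(\Gamma)$. Cutting $U$
into translates of a fundamental domain shows that any closed invariant space of
square integrable forms on $U$ is an example. Such a module $V$ has a von Neumann
dimension $\dim_\Gamma V\in[0,\infty]$, normalised by
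$\dim_\Gamma\ell^2(\Gamma)=1$. We use two properties \cite[Thm~1.12]{Lu}: the
dimension vanishes only for $V=0$, and if $u\colon V\to W$ is an injective
bounded equivariant linear map, then
\begin{equation}\label{eq!add}
\dim_\Gamma W=\dim_\Gamma V+\dim_\Gamma u(V)^\perp.
\end{equation}

\begin{thm}[Atiyah \cite{At}, for the Dolbeault complex]\label{thm!atiyah}
Let $M$ be a compact K\"ahler manifold with fundamental group $G$, and let
$\cH^q$ be the space of square integrable harmonic $(0,q)$-forms on its universal
cover. Then each $\dim_G\cH^q$ is finite, and
$\sum_q(-1)^q\dim_G\cH^q=\chi(\cO_M)$.
\end{thm}

\begin{cor}[cf.~\cite{Gr}, \cite{Cl}]\label{cor!dim}
If $\Gamma$ is infinite, then $\dim_\Gamma H\ge1$.
\end{cor}

\begin{proof}
Take $M=X$. The metric on $U$ is complete, so square integrable harmonic forms
are killed by $\bar\partial$ and $\bar\partial^*$. Thus $\cH^2$ is the complex
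conjugate of $H$, and $\cH^0$ consists of the square integrable holomorphic
functions. As in (a), such a function tends to zero at infinity. Since $U$ is
connected and noncompact, the maximum principle gives $\cH^0=0$. Therefore
$\dim_\Gamma H=\chi(\cO_X)+\dim_\Gamma\cH^1\ge1$.
\end{proof}

\subsection{Evaluation over the base point and the fundamental group}

\begin{lem}\label{lem!injective}
If $\Gamma$ is infinite, then $e\colon H\to\ell^2(\Gamma)$ is injective.
\end{lem}

\begin{proof}
Suppose that $s\in H$ vanishes on $\pi^{-1}(P)$. Take $\lambda$ as in Lemma
\ref{lem!pencil}, so that the preimage $C\subset U$ of $F_\lambda$ is a connected
Riemann surface. Both $s$ and the pullback of $x_2$ restrict to sections of
$K_U|_C$. The zeros of the latter are simple and lie in $\pi^{-1}(P)$, so
$h=s/x_2$ is a holomorphic function on $C$.

Remove from $F_\lambda$ a small open disc around each point over $P$, and let
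$C^\circ\subset C$ be the preimage of the compact set which remains. Then $|x_2|$
is bounded away from zero on $C^\circ$. As $C^\circ$ is closed in $U$, it follows
from (a) that $|h|$ tends to zero at infinity on $C^\circ$, and so attains a
maximum there. The rest of $C$ is a union of discs with boundary in $C^\circ$. By
the maximum principle on each disc, this is also the maximum of $|h|$ on $C$.
Hence $h$ is constant. Since $U\to Y$ has infinite degree, $C^\circ$ is not
compact, and the constant is zero.

Thus $s$ vanishes over $F_\lambda$ for all but finitely many $\lambda$. The union
of these curves is dense in $Y$, so $s=0$.
\end{proof}

\begin{prop}\label{prop!finite}
The group $\Gamma$ is finite, of order at most $6$.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ is infinite. By Lemma \ref{lem!injective}, equation
\eqref{eq!add} and Corollary \ref{cor!dim},
\[\dim_\Gamma e(H)^\perp=1-\dim_\Gamma H\le0.\]
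So $e(H)$ is dense in $\ell^2(\Gamma)$. Consider the cubic form
\[\Phi\colon\ell^2(\Gamma)\to\C,\qquad\Phi(v)=\sum_{\gamma\in\Gamma}v_\gamma^3,\]
which is continuous because
$\sum|u_\gamma v_\gamma w_\gamma|\le\|u\|\,\|v\|\,\|w\|$. For $s\in H$, the
number $\Phi(e(s))$ is the value at $P$ of the section $\Theta(s)\in H^0(X,3K)$
in the frame $(dz_1\wedge dz_2)^{\otimes3}$. This is zero by Lemma
\ref{lem!point}. By density, $\Phi$ vanishes identically. But $\Phi$ takes the
value $1$ on a standard basis vector, a contradiction.

So $n=|\Gamma|$ is finite, and $U$ is a simply connected minimal surface of
general type with $K_U^2=n$ and $p_g(U)=\chi(\cO_U)-1=n-1$. Noether's inequality
$K_U^2\ge2p_g(U)-4$ \cite[Thm~VII.3.1]{BHPV} gives $n\le6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm!main}]
The abelianisation of $\Gamma$ is $H_1(X,\Z)\simeq\Z/3$, so by Proposition
\ref{prop!finite} the order of $\Gamma$ is $3$ or $6$. The two groups of order
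$6$ have abelianisations $\Z/6$ and $\Z/2$. Hence $\Gamma\simeq\Z/3$.
\end{proof}

\section{On $\Z/4$- and $\Z/5$-Godeaux surfaces}\label{s4}

The same argument gives the two cases which are usually read off from the
equations in \cite{R}.

\begin{cor}
If $X$ is a $\Z/m$-Godeaux surface with $m=4$ or $5$, then $\pi_1(X)\simeq\Z/m$.
\end{cor}

\begin{proof}
Take $\eta$ to be a generator of the torsion group. By Proposition
\ref{prop!finite}, $\pi_1(X)$ has order at most $6<2m$, so its surjection onto
$H_1(X,\Z)\simeq\Z/m$ is an isomorphism.
\end{proof}

\begin{rem}
The condition $2\eta\ne0$ is what makes $D_1$ and $D_2$ distinct in Lemma
\ref{lem!point}. The argument therefore does not apply to Godeaux surfaces whose
torsion group is trivial or $\Z/2$.
\end{rem}

\end{document}
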